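\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\std}{\operatorname{std}}

\begin{document}

\title[On contact submanifolds and tight neighborhoods]{On contact submanifolds, coisotropic cores and tight neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed contact submanifold of positive codimension has a universally tight tubular neighborhood, whatever its normal bundle. This settles a question of Hern\'andez-Corbato, Mart\'in-Merch\'an and Presas. More generally, a compact subset of a contact $(2n+1)$-manifold has a tight neighborhood as soon as its largest closed coisotropic subset is covered by countably many submanifolds of dimension at most $n$. We apply this to generic submanifolds and to subanalytic sets.
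\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Borman, Eliashberg and Murphy \cite{BEM15} defined \emph{overtwisted} contact structures in all dimensions and showed that they satisfy an $h$-principle. A contact structure which is not overtwisted is \emph{tight}, and it is \emph{universally tight} if it stays tight on every covering space. Overtwistedness is the presence of a certain germ, so one would like to know which subsets of a contact manifold can carry an overtwisted germ.

The most obvious candidates are overtwisted contact submanifolds. Here the size of the neighborhood matters, as Niederkr\"uger and Presas observed in \cite{NP10}. If $(N,\ker\alpha)$ is overtwisted, then so is $(N\times D^2(R),\ker(\alpha+r^2d\theta))$ for large $R$, by a theorem of Casals, Murphy and Presas \cite{CMP19}. See \cite{PN26} for recent explicit bounds. Hern\'andez-Corbato, Mart\'in-Merch\'an and Presas \cite[\S1.1]{HMP20} asked whether small neighborhoods of contact submanifolds can be overtwisted as well. Extending a result of Gironella \cite{Gir20} on $3$-dimensional submanifolds, they gave the following partial answer.

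\begin{theorem}[\cite{HMP20}]\label{thm:old}
A closed contact submanifold whose normal bundle has a nowhere vanishing section has a tight neighborhood.
\end{theorem}

In codimension $2$ the hypothesis says that the normal bundle is trivial. It is used in \cite{HMP20} to split off a disk factor, to which Guth's polydisk embeddings are applied. As far as we know the general case has remained open. Our first result answers the question completely, with a stronger conclusion.

\begin{theorem}\label{thm:contact}
Every closed contact submanifold of positive codimension has a universally tight tubular neighborhood.
\end{theorem}

The proof only uses that a contact submanifold is nowhere coisotropic, and it extends to a criterion for arbitrary compact sets. Write $X_f$ for the contact vector field with Hamiltonian $f$. We call a closed set $A$ \emph{coisotropic} if $X_fg$ vanishes on $A$ whenever $f$ and $g$ do. For submanifolds this is the usual notion. Every compact set $K$ has a largest closed coisotropic subset, its \emph{coisotropic core} $\core(K)$. We also say that a contact manifold is a \emph{reduction} of another one if it is the quotient of a coisotropic submanifold by a characteristic fibration with \emph{compact} fibers. Section \ref{sec:prelim} has the precise definitions, as well as that of a bordered Legendrian open book (bLob).

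\begin{theorem}\label{thm:main}
Let $K$ be a compact subset of a contact manifold $(M^{2n+1},\xi)$. Suppose that $\core(K)$ is contained in a countable union of submanifolds of dimension at most $n$. Then $K$ has an open neighborhood $U$ with the following properties.
\begin{enumerate}
\item $U$ is a reduction of $(\RR^{2d+1},\xi_{\std})$ for some $d$.
\item Let $\widetilde U$ be the preimage of $U$ in any covering space of $M$, and let $Q$ be any manifold, possibly a point. Then $\widetilde U\times T^*Q$ is tight, it contains no plastikstufe or bLob, and its symplectization contains no closed exact Lagrangian submanifold.
\end{enumerate}
\end{theorem}

The bound $n$ is optimal: a plastikstufe, or an overtwisted disk if $n=1$, is a compact submanifold of dimension $n+1$ for which the conclusion fails. Note that $K$ itself may have much larger dimension, and that nothing is assumed about $M$.

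Ding and Geiges \cite[Corollary 4]{DG} showed that every knot in a contact $3$-manifold has a tight neighborhood. Theorem \ref{thm:main} gives the same for all closed submanifolds of dimension at most $n$. It also has the following consequences.

\begin{cor}\label{cor:generic}
Let $N$ be a closed manifold with $\dim N\le\dim M-2$. For a $C^\infty$-open and dense set of embeddings $N\to(M,\xi)$, the image has a universally tight tubular neighborhood.
\end{cor}

\begin{cor}\label{cor:analytic}
Let $K$ be a compact subanalytic subset of a real analytic contact $(2n+1)$-manifold. If every neighborhood of $K$ is overtwisted, then $K$ contains a coisotropic submanifold (not necessarily closed) of dimension at least $n+1$.
\end{cor}

Our argument does not give an explicit radius in Theorem \ref{thm:contact}, nor does it embed $U$ in a fillable contact manifold of the same dimension.

Section \ref{sec:outline} sketches the argument and names the earlier ideas that it uses. Section \ref{sec:prelim} treats reductions and coisotropic subsets. In Section \ref{sec:families} we construct the small families of contactomorphisms on which the proofs rest. Theorem \ref{thm:contact} is proved in Section \ref{sec:separation} and Theorem \ref{thm:main} in Section \ref{sec:core}. The two corollaries and a further application are derived in Section \ref{sec:examples}.

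\section{Outline of the argument}\label{sec:outline}

Plastikstufes and closed exact Lagrangians lift from a reduction to the ambient space, and they do not exist in a $1$-jet space $J^1B$, respectively in its symplectization. So our aim is to present a neighborhood of $K$ as a reduction of a jet space. Exact Lagrangians were related to overtwistedness by Murphy \cite{Mur13}. There are four steps.

\textsc{Step 1}. Fix a relatively compact neighborhood $V$ of $K$. For a suitable small neighborhood $D$ of $0\in T^*\RR^l$, the tube $V\times D$ is a reduction of a jet space. This is a variant of the embedding of thin tubes into Stein fillable manifolds in \cite{HMP20}. We first pass to the frame bundle of $\xi$ by minimal coupling \cite{Ste77}, which makes all bundles involved stably trivial. Compare also \cite{GT89}, where symplectic manifolds are presented as reductions of Euclidean space with no compactness condition on the fibers.

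\textsc{Step 2}. To remove the factor $D$, we multiply $K$ by the Whitney sphere in $D$. At the double point, a copy of $K$ meets a Reeb translate of $K$. We move one of the copies by a small family of contactomorphisms parametrized by a torus $T^k$ and lift the result to $T^*T^k$. The cotangent coordinate records the contact Hamiltonian of the motion, so the two sheets are disjoint wherever this Hamiltonian is nonzero. Immersed products inside a thin tube appear in \cite{NP10}, and small positive loops are used to build plastikstufes in a thin tube in \cite{CPS16}. The technique of separating sheets by the cotangent lift of a positive isotopy is taken from Huang \cite[Section 7]{Hua17}.

\textsc{Step 3}. Near a non-coisotropic point, $K$ can be moved in an arbitrarily small loop with nonzero Hamiltonian. The local loops need not be glued together, since each gets its own circle factor of $T^k$. This is why the normal bundle plays no role. The flexibility of non-coisotropic submanifolds goes back to Laudenbach--Sikorav \cite{LS94} and G\"urel \cite{Gur08}, and positive loops of non-Legendrian submanifolds were constructed by Dimitroglou Rizell and Sullivan \cite{DRS}.

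\textsc{Step 4}. For general $K$, we show that a minimal compact subset on which the separation fails must be coisotropic. The core is then handled by general position. This localization, and the genericity argument for Corollary \ref{cor:generic}, are analogous to Usher's treatment of rigid loci in Hofer geometry \cite{Ush14}.

\section{Reductions and coisotropic subsets}\label{sec:prelim}

All contact structures are cooriented and all contact manifolds, other than submanifolds, have dimension at least $3$. We fix a contact form $\alpha$ on $(M^{2n+1},\xi)$, with Reeb field $R$ and local Reeb flow $R^\tau$. The jet space $J^1B=T^*B\times\RR$ carries the form $dz+p\,dq$. If $X$ has the contact form $\alpha_X$, then $X\times T^*Q$ carries $\alpha_X+p\,dq$, and the symplectization $SX=(0,\infty)\times X$ carries the Liouville form $r\alpha_X$.

\subsection{Reductions}

\begin{definition}\label{def:reduction}
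A contact manifold $(X,\alpha_X)$ is a \emph{reduction} of $(Y,\alpha_Y)$ if there are a manifold $P$ with $2\dim P=\dim X+\dim Y$, a proper surjective submersion $\pi:P\to X$ and an injective immersion $j:P\to Y$ such that
\[
j^*\alpha_Y=\rho\,\pi^*\alpha_X
\]
for a positive function $\rho$. If $X$ and $Y$ are equipped with maps to $M$, and the two resulting maps $P\to M$ are homotopic, we speak of a reduction \emph{over $M$}.
\end{definition}

Open subsets of $M$, and their products with other manifolds, are mapped to $M$ in the obvious way. A map $J^1B\to M$ is always assumed to factor through $B$.

\begin{lemma}\label{lem:formal}
Let $X$ be a reduction of $Y$ over $M$.
\begin{enumerate}
\item If $Y$ is a reduction of $Z$ over $M$, then so is $X$.
\item $X\times T^*Q$ is a reduction of $Y\times T^*Q$ over $M$.
\item If $\widetilde X$ and $\widetilde Y$ are the pull-backs of a covering space of $M$, then $\widetilde X$ is a reduction of $\widetilde Y$ over $M$.
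\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(P',\pi',j')$ be the data for $Y$ and $Z$, and put
\[
P''=\{(u,u')\in P\times P' : j(u)=\pi'(u')\}.
\]
This is a manifold of dimension $(\dim X+\dim Z)/2$. Its projection to $P$ is a proper surjective submersion, and its projection to $P'$ is an injective immersion. Compose these with $\pi$ and $j'$.

(2) Use $P\times T^*Q$, the submersion $\pi\times\id$ and the map $(u,q,p)\mapsto(j(u),q,\rho(u)p)$.

(3) Homotopic maps pull back a covering to isomorphic coverings. So we may use $\widetilde P=\pi^*\widetilde X\cong j^*\widetilde Y$ with its natural maps to $\widetilde X$ and $\widetilde Y$.
\end{proof}

Recall from \cite{MNW13} that a \emph{bLob} in a contact $(2n+1)$-manifold is a compact $(n+1)$-dimensional submanifold $\Sigma$ with nonempty Legendrian boundary, together with an open book whose pages are Legendrian. The open book consists of a nonempty closed codimension $2$ submanifold $\Gamma$ of the interior and a fibration $\vartheta:\Sigma\setminus\Gamma\to S^1$. The fibers of $\vartheta$ are transverse to $\p\Sigma$, and $\vartheta$ is the angular coordinate in a neighborhood $\Gamma\times D^2$ of $\Gamma$. A \emph{plastikstufe} \cite{Nie06} is the special case $\Sigma=\Gamma\times D^2$. Beyond standard differential topology and subanalytic geometry, we use only the following three results.

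\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \cite{Gro85} If $Z$ is a closed manifold, then every closed exact Lagrangian submanifold of $T^*Z$ meets the zero section.
\item \cite{Nie06}, \cite[Theorem 4.4]{MNW13} A closed contact manifold with an exact symplectic filling contains no bLob.
\item \cite[Section 10]{BEM15} Every overtwisted contact manifold contains a plastikstufe.
\end{enumerate}
\end{theorem}

\begin{prop}\label{prop:obstruction}
Let $X$ be a reduction of $J^1B$ for some manifold $B$. Then $SX$ contains no closed exact Lagrangian submanifold, $X$ contains no bLob, and $X$ is tight.
\end{prop}

\begin{proof}
First let $X=J^1B$. Any compact subset lies in an open set
\[
\Omega=\{q\in\operatorname{int}B_0,\ |z|<C\},
\]
where $B_0\subset B$ is a compact submanifold of codimension $0$. Let $Z$ be the product of the double of $B_0$ with $\RR/2C\ZZ$. Send $(r,q,p,z)\in S\Omega$ to the covector $r(p\,dq+dz)$ at $(q,z)\in Z$. This identifies $S\Omega$ with an open cone in the complement of the zero section of $T^*Z$, and it preserves the Liouville forms. It also embeds $\Omega$ in the unit cotangent bundle of $Z$, which is exactly fillable. So the first two claims for $J^1B$ follow from Theorem \ref{thm:known}(1) and (2).

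Now let $(P,\pi,j)$ present $X$ as a reduction of $J^1B$. Define maps from $(0,\infty)\times P$ to $SX$ and to $SJ^1B$ by
\[
\hat\pi(r,u)=(r,\pi(u)),\qquad \hat\jmath(r,u)=(r/\rho(u),j(u)).
\]
They pull back the two Liouville forms to the same form. If $L\subset SX$ is a closed exact Lagrangian, then $\hat\pi^{-1}(L)$ is a closed manifold of half the dimension of $SJ^1B$. It is embedded by $\hat\jmath$ as an exact Lagrangian, which is impossible.

Similarly, suppose that $(\Sigma,\Gamma,\vartheta)$ is a bLob in $X$. By Ehresmann's theorem $\pi$ is a fiber bundle with closed fibers. Hence $\pi^{-1}(\Sigma)$ is a compact manifold with the open book $(\pi^{-1}(\Gamma),\vartheta\circ\pi)$. The preimage under $\pi$ of a Legendrian is sent by $j$ to an isotropic submanifold, which is Legendrian by the dimension condition. So $j(\pi^{-1}(\Sigma))$ is a bLob in $J^1B$, which is again impossible. Tightness now follows from Theorem \ref{thm:known}(3).
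\end{proof}

\subsection{Thin tubes}
Let $D^l_\delta=\{|x|<\delta,\ |y|<\delta\}\subset T^*\RR^l$, with the Liouville form $y\cdot dx$.

\begin{prop}\label{prop:tube}
Let $V\subset M$ be open and relatively compact. There are $l\ge1$, $\delta>0$, an open subset $B=B'\times\RR$ of a Euclidean space and a map $B\to M$ such that $(V\times D^l_\delta,\alpha+y\cdot dx)$ is a reduction of $J^1B$ over $M$.
\end{prop}

\begin{proof}
Let $\pi:F\to M$ be the unitary frame bundle of $\xi$ for a complex structure compatible with $d\alpha$. Let $\theta$ be a connection form, with values in $\mathfrak g=\mathfrak u(n)$. On $F\times\mathfrak g^*$ consider
\[
\alpha_1=\pi^*\alpha+\langle\mu,\theta\rangle,\qquad\mu\in\mathfrak g^*.
\]
Along $F=\{\mu=0\}$ we have $\ker\alpha_1=\pi^*\xi\oplus\mathfrak g\oplus\mathfrak g^*$ and $d\alpha_1=\pi^*d\alpha+\langle d\mu\wedge\theta\rangle$. This is a symplectic vector bundle, and it is trivial because $\pi^*\xi$ has a tautological frame. So $F$ has a fiberwise convex open neighborhood $M_1$ on which $\alpha_1$ is a contact form and $\xi_1=\ker\alpha_1$ is a trivial symplectic bundle.

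Let $B_1\to M$ be a tubular neighborhood of $M$ in a Euclidean space, and let $e:M_1\to\RR^b$ be an embedding. Put $B=B_1\times\RR^b$, mapped to $M$ through $B_1$, and let $\iota=(\pi,e):M_1\to B$. For $u\in M_1$ let $p(u)\in T^*_{\iota(u)}B$ be the covector which vanishes on the Euclidean normal space of $\iota$ and satisfies $p(u)\circ d\iota=\alpha_1$. Then $u\mapsto(\iota(u),p(u),0)$ is an embedding $M_1\to J^1B$ which pulls back $dz+p\,dq$ to $\alpha_1$.

Let $\nu$ be its symplectic normal bundle. The contact structure of $J^1B$ is a trivial symplectic bundle, so $\nu\oplus\xi_1$ is trivial. Replace $B$ by $B\times\RR^{b'}$ and $\iota$ by $(\iota,0)$, where $2b'$ is the rank of $\xi_1$. The normal bundle becomes $\nu\oplus T^*\RR^{b'}\cong\nu\oplus\xi_1$. Thus we may assume that $\nu$ is trivial, of rank $2l\geq2$.

We now apply the contact neighborhood theorem (cf. \cite[Theorem 2.5.15]{Gei08}), recalling the argument since $M_1$ is not closed. A symplectic trivialization of $\nu$ gives a tubular neighborhood in which $dz+p\,dq$ and $\alpha_1+y\cdot dx$ agree at the points of $M_1$, as do their differentials on the common kernel. The linear interpolation consists of contact forms near $M_1$, and the vector field of Gray's theorem vanishes along $M_1$. Its flow therefore exists up to time $1$ near $M_1$. Hence a neighborhood of $M_1\times\{0\}$ in $M_1\times T^*\RR^l$ has an open contact embedding into $J^1B$ which extends the given embedding of $M_1$.

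Since $F|_{\overline V}$ is compact, this neighborhood contains $P=F|_V\times D^l_\delta$ for some $\delta>0$. The projection $P\to V\times D^l_\delta$ has fiber $U(n)$, whose dimension is the codimension of $P$, and $\alpha_1|_F=\pi^*\alpha$. So we have a reduction. The two maps $P\to M$ agree on the deformation retract $F|_V\times\{0\}$, hence they are homotopic.
\end{proof}

\subsection{Coisotropic subsets}
The contact vector field $X_g$ of a function $g$ is determined by $\alpha(X_g)=g$ and $\iota_{X_g}d\alpha=dg(R)\alpha-dg$. It follows that $X_gg=g\,dg(R)$, so the flow of $X_g$ preserves $\{g=0\}$. It also follows that
\begin{equation}\label{eq:bracket}
X_fg=d\alpha(X_f,X_g)\qquad\text{on }\{f=g=0\}.
\end{equation}

\begin{definition}
A closed set $A\subset M$ is \emph{coisotropic at} $m\in A$ if $X_fg(m)=0$ for all smooth functions $f,g$ vanishing on $A$. It is \emph{coisotropic} if this holds at each of its points.
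\end{definition}

Using cut-off functions, one sees that it makes no difference if $f$ and $g$ are only defined near $m$. Suppose that $A$ agrees near $m$ with a submanifold $N$. As $g$ runs through the functions vanishing on $A$, the covectors $dg|_{\xi_m}$ fill out the annihilator of $T_mN\cap\xi_m$. So the vectors $X_g(m)$ fill out its symplectic orthogonal. By \eqref{eq:bracket}, $A$ is coisotropic at $m$ exactly when $T_mN\cap\xi_m$ is a coisotropic subspace of $\xi_m$. This is the usual definition for submanifolds, cf. \cite{RZ}.

Let $K$ be compact, and let $\core(K)$ be the closure of the union of its closed coisotropic subsets. If $f$ and $g$ vanish on $\core(K)$, then $X_fg$ vanishes on each of these subsets, hence on $\core(K)$. So $\core(K)$ is the largest closed coisotropic subset of $K$. It may be empty. By \eqref{eq:bracket} it does not depend on $\alpha$, and so it is natural under contactomorphisms defined near $K$. Note also that any closed set containing $\core(K)$ is coisotropic at every point of $\core(K)$.

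\section{Small families of contactomorphisms}\label{sec:families}

This section provides the perturbations that will remove double points. Fix a complete Riemannian metric on $M$ for which $|\alpha|\le1$, and let $T^k=(\RR/2\pi\ZZ)^k$.

\subsection{Separating families}
By a \emph{family} we mean contactomorphisms $\phi_{s,t}$ of $M$ which depend smoothly on $(s,t)\in[0,1]\times T^k$ for some $k\ge0$, are supported in a common compact set, and satisfy $\phi_{0,t}=\id$. Write the pull-back of $\alpha$ under $(m,s,t)\mapsto\phi_{s,t}(m)$ as
\begin{equation}\label{eq:pullback}
\rho^\phi\,\alpha+G^\phi\,ds+H^\phi\cdot dt.
\end{equation}
Here $\rho^\phi>0$, $G^\phi=\alpha(\p_s\phi)$ and $H^\phi=(\alpha(\p_{t_1}\phi),\dots,\alpha(\p_{t_k}\phi))\in\RR^k$ are functions of $(m,s,t)$. The \emph{size} of $\phi$ is
\[
\|\phi\|=\max_{m,s,t}\ \max\big\{|\p_s\phi_{s,t}(m)|,\ |\p_s(\phi^{-1}_{s,t})(m)|\big\}.
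\]
Thus $|G^\phi|\le\|\phi\|$, and no point is moved farther than $\|\phi\|$.

\begin{definition}
Let $A,A'\subset M$ be compact. A family $\phi$ \emph{separates} $A$ from $A'$ if there is no $(m,t)\in A\times T^k$ with
\[
\phi_{1,t}(m)\in A'\qquad\text{and}\qquad H^\phi(m,1,t)=0.
\]
If such a family exists with $\|\phi\|<\epsilon$, then $A$ is \emph{$\epsilon$-separated} from $A'$.
\end{definition}

For $k=0$ the condition just says that $\phi_1(A)\cap A'=\emptyset$.

\begin{lemma}\label{lem:basic}
If $\phi$ separates $A$ from $A'$, then it separates a compact neighborhood of $A$ from a compact neighborhood of $A'$. Moreover, the relation of being $\epsilon$-separated is symmetric.
\end{lemma}

\begin{proof}
The first claim follows from compactness. For the second, the inverse family has the same size, and differentiating $\phi^{-1}_{1,t}\circ\phi_{1,t}=\id$ in $t$ gives
\[
H^{\phi^{-1}}(\phi_{1,t}(m),1,t)=-H^\phi(m,1,t)/\rho^\phi(m,1,t).
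\]
So $\phi^{-1}$ separates $A'$ from $A$.
\end{proof}

\subsection{Loops at a non-coisotropic point}
Call a compact set $C$ \emph{negligible} if there is a family $\psi$ with $k=1$ such that
\begin{equation}\label{eq:negligible}
H^\psi(m,s,t)\neq0\qquad\text{for all }m\in C,\ s\in(0,1],\ t\in T^1.
\end{equation}

\begin{lemma}\label{lem:loop}
If a closed set $A$ is not coisotropic at $m_0\in A$, then $m_0$ has a relatively compact open neighborhood $O$ such that $A\cap\overline O$ is negligible.
\end{lemma}

\begin{proof}
Choose compactly supported functions $f,g$ vanishing on $A$ with $d\alpha(X_f,X_g)(m_0)>0$. Choose $O$ so that $d\alpha(X_f,X_g)>0$ on $\overline O$. Let $\psi_{s,t}$ be the time-$s$ flow of the contact vector field of
\[
g_t=f\cos t+g\sin t.
\]
Fix $m\in A\cap\overline O$ and put $\gamma(s,t)=\psi_{s,t}(m)$. We have $g_t(m)=0$, and the flow preserves $\{g_t=0\}$. Hence $\alpha(\p_s\gamma)=g_t(\gamma)=0$ for all $s,t$. Therefore
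\[
\p_sH^\psi=\p_s\big(\alpha(\p_t\gamma)\big)-\p_t\big(\alpha(\p_s\gamma)\big)=d\alpha(\p_s\gamma,\p_t\gamma).
\]
In local coordinates,
\begin{align*}
\p_s\gamma&=X_f(m)\cos t+X_g(m)\sin t+O(s),\\
\p_t\gamma&=s\big(-X_f(m)\sin t+X_g(m)\cos t\big)+O(s^2).
\end{align*}
Since $H^\psi=0$ at $s=0$, we obtain
\[
H^\psi(m,s,t)=\tfrac12s^2\,d\alpha(X_f,X_g)(m)+O(s^3),
\]
uniformly in $m\in A\cap\overline O$ and $t$. This is positive for $0<s\le s_0$ if $s_0$ is small. The family $\psi_{s_0s,t}$ then satisfies \eqref{eq:negligible}.
\end{proof}

\begin{lemma}\label{lem:union}
If $A$ is $\epsilon$-separated from $A'$ and $C$ is negligible, then $A\cup C$ is $\epsilon$-separated from $A'$.
\end{lemma}

\begin{proof}
Let $\phi$ separate a compact neighborhood $A^+$ of $A$ from $A'$, with $\|\phi\|<\epsilon$. Let $\psi$ be as in \eqref{eq:negligible}. For $0<\tau\le1$ consider the family
\[
\eta_{s,(t,t')}=\phi_{s,t}\circ\psi_{\tau s,t'},\qquad(t,t')\in T^k\times T^1.
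\]
As $\tau\to0$, the family $\psi_{\tau s,t'}$ and its inverse converge smoothly to the identity, with a common compact support. So for small $\tau$ we have $\|\eta\|<\epsilon$, and $\psi_{\tau,t'}(A)\subset A^+$ for all $t'$. Writing $m'=\psi_{\tau,t'}(m)$, the chain rule gives
\[
H^\eta(m,1,(t,t'))=\big(H^\phi(m',1,t),\ \rho^\phi(m',1,t)\,H^\psi(m,\tau,t')\big).
\]
If $m\in C$, the last component is nonzero. If $m\in A$ and $\eta_{1,(t,t')}(m)=\phi_{1,t}(m')$ lies in $A'$, then $H^\phi(m',1,t)\ne0$ because $m'\in A^+$. So $\eta$ separates $A\cup C$ from $A'$.
\end{proof}

\section{Separation implies tightness}\label{sec:separation}

We now prove the central construction of the paper and deduce Theorem \ref{thm:contact}.

\begin{prop}\label{prop:key}
For every compact set $K_0\subset M$ there is $a_0>0$ with the following property. Let $K\subset K_0$ be compact, let $0<a\le a_0$, and suppose that $K$ is $(a/6)$-separated from $R^{-a}(K)$. Then $K$ has an open neighborhood $U$ satisfying conclusions (1) and (2) of Theorem \ref{thm:main}.
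\end{prop}

\begin{proof}
Choose a relatively compact open set $V\supset K_0$, and let $l,\delta,B$ be given by Proposition \ref{prop:tube}. Choose $a_0<2\delta^2/3$ so small that $R^\tau(m)$ is defined and lies in $V$ whenever $|\tau|\le a_0$ and $m$ is within distance $a_0$ of $K_0$.

Let $\phi$ be a family, with parameter $t\in T^k$, which separates $K$ from $R^{-a}(K)$ and has $\|\phi\|<a/6$. By Lemma \ref{lem:basic}, $K$ has an open neighborhood $U$, within distance $a/2$ of $K$, such that $\phi$ separates $\overline U$ from $R^{-a}(\overline U)$. We will show that $U$ is a reduction over $M$ of
\[
Y=V\times D^l_\delta\times T^*T^k,\qquad\alpha_Y=\alpha+y\cdot dx+p\cdot dt.
\]

\medskip\noindent
\textsc{Step 1.} \textit{Definition of the map.}

Write the points of $S^l$ as $\sigma=(u,v)\in\RR^l\times\RR$ with $|u|^2+v^2=1$. Put
\[
c=\sqrt{3a/2}<\delta,\qquad h(\sigma)=\tfrac a2(1+v^3)\in[0,a].
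\]
The Whitney sphere is the map $\sigma\mapsto(x,y)=(cu,cvu)$. Since $u\cdot du=-v\,dv$, it pulls back $y\cdot dx$ to
\begin{equation}\label{eq:whitney}
c^2v\,u\cdot du=-c^2v^2dv=-dh.
\end{equation}
Choose a smooth function $\chi_0:\RR^l\to[0,1]$ which equals $1$ for $|u|\le1/3$, vanishes for $|u|\ge2/3$, and has $|\nabla\chi_0|\le4$. Define $\chi:S^l\to[0,1]$ and $\zeta:S^l\to\RR^l$ by $\chi=\chi_0(u)$, $\zeta=\nabla\chi_0(u)$ for $v>0$, and by $\chi=0$, $\zeta=0$ for $v\le0$. Both are smooth, and $d\chi=\zeta\cdot du$.

Let $P=U\times S^l\times T^k$, and let $\pi:P\to U$ be the projection. Denote by $\rho,G,H$ the functions on $P$ obtained by evaluating $\rho^\phi,G^\phi,H^\phi$ at $(m,\chi(\sigma),t)$. Define $j(m,\sigma,t)=(\Psi,x,y,t,p)$ by
\[
\Psi=R^{h(\sigma)}\big(\phi_{\chi(\sigma),t}(m)\big),\qquad x=cu,\qquad y=cvu-c^{-1}G\zeta,\qquad p=-H.
\]
We have $\Psi\in V$ by the choice of $a_0$. Moreover
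\begin{equation}\label{eq:bound}
|G\zeta|<2a/3=4c^2/9.
\end{equation}
So $|x|\le c$ and $|y|\le c/2+4c/9<c$, and $j$ takes values in $Y$.

The Reeb flow preserves $\alpha$, so \eqref{eq:pullback} gives
\[
\Psi^*\alpha=dh+\rho\,\pi^*\alpha+G\,d\chi+H\cdot dt.
\]
By \eqref{eq:whitney} we have $j^*(y\cdot dx)=-dh-G\,d\chi$, and clearly $j^*(p\cdot dt)=-H\cdot dt$. Adding up,
\[
j^*\alpha_Y=\rho\,\pi^*\alpha.
\]

\medskip\noindent
\textsc{Step 2.} \textit{The map $j$ is an injective immersion.}

Let $(\dot m,\dot u,\dot v,\dot t)$ be in the kernel of $dj$. Then $\dot t=0$ and $\dot u=0$. If $v\ne0$, then $\dot v=0$ because $(\dot u,\dot v)$ is tangent to $S^l$. If $v=0$, then $\zeta$ vanishes nearby, so $0=\dot y=c\dot vu$ with $|u|=1$, and again $\dot v=0$. For fixed $(\sigma,t)$ the map $m\mapsto\Psi$ is an open embedding, so $\dot m=0$.

Suppose that $j(m,\sigma,t)=j(m',\sigma',t')$. Then $t=t'$ and $u=u'$. If $\sigma=\sigma'$, then $m=m'$. Otherwise we may assume that $\sigma=(u,v)$ and $\sigma'=(u,-v)$ with $v>0$. Comparing the $y$-coordinates gives
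\[
3a\,vu=G(m,\sigma,t)\,\zeta(\sigma).
\]
If $1/3\le|u|\le2/3$, then $v>2/3$ and the left side has norm greater than $2a/3$. This contradicts \eqref{eq:bound}. So $\zeta(\sigma)=0$, and hence $u=0$.

Thus $\sigma$ is the north pole, where $h=a$ and $\chi=1$, and $\sigma'$ is the south pole, where $h=0$ and $\chi=0$. Comparing the coordinates $\Psi$ and $p$, and using $\phi_{0,t}=\id$, we find
\[
\phi_{1,t}(m)=R^{-a}(m'),\qquad H^\phi(m,1,t)=H^\phi(m',0,t)=0.
\]
This is impossible, because $\phi$ separates $\overline U$ from $R^{-a}(\overline U)$.

\medskip\noindent
\textsc{Step 3.} \textit{Conclusion.}

The projection $\pi$ is proper and $2\dim P=\dim U+\dim Y$. Replacing $(h,\chi)$ by $(\tau h,\tau\chi)$, $0\le\tau\le1$, gives a homotopy from $\pi$ to $\Psi$. So $U$ is a reduction of $Y$ over $M$. By Proposition \ref{prop:tube} and Lemma \ref{lem:formal}(1), (2), it is a reduction over $M$ of
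\[
J^1B\times T^*T^k=J^1(B\times T^k).
\]

Now $\RR\times T^k$ is diffeomorphic to an open subset of $\RR^{k+1}$, and $B=B'\times\RR$. So $B\times T^k$ is diffeomorphic to an open subset of some $\RR^d$, and its jet space is an open subset of $J^1\RR^d=(\RR^{2d+1},\xi_{\std})$. This proves conclusion (1).

By Lemma \ref{lem:formal}(2), (3), the manifold $\widetilde U\times T^*Q$ is a reduction of $J^1(\widetilde B\times T^k\times Q)$ for a covering space $\widetilde B$ of $B$. Conclusion (2) follows from Proposition \ref{prop:obstruction}.
\end{proof}

\begin{remark}\label{rmk:universal}
Suppose that $K$ is a closed submanifold. We are free to replace $M$ by a tubular neighborhood of $K$ from the start, and to shrink the resulting $U$ to a smaller tubular neighborhood. Then $U\subset M$ is a homotopy equivalence, so every covering of $U$ is the restriction of a covering of $M$. Conclusion (2) then shows that $U$ is universally tight.
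\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:contact}]
Let $N$ be a closed contact submanifold of positive codimension, and let $M$ be a tubular neighborhood of it. At each point $TN\cap\xi$ is a proper symplectic subspace of $\xi$, so $N$ is nowhere coisotropic. By Lemma \ref{lem:loop} and compactness, $N$ is a finite union of negligible sets. Starting from the empty set and applying Lemma \ref{lem:union} repeatedly, we see that $N$ is $\epsilon$-separated from every compact set, for every $\epsilon>0$. Now apply Proposition \ref{prop:key} with $K=K_0=N$, and Remark \ref{rmk:universal}.
\end{proof}

\section{A small coisotropic core implies tightness}\label{sec:core}

A set with empty core may still be coisotropic at some of its points, so the finite covering argument above is not enough for Theorem \ref{thm:main}. It is replaced by the following localization.

\begin{prop}\label{prop:localize}
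Let $A,A'\subset M$ be compact and let $\epsilon>0$. If $\core(A)$ is $\epsilon$-separated from $\core(A')$, then $A$ is $\epsilon$-separated from $A'$.
\end{prop}

\begin{proof}
We show that if $\core(A)$ is $\epsilon$-separated from a compact set $E$, then so is $A$. The proposition follows by using this twice, together with the symmetry in Lemma \ref{lem:basic}.

Let $\mathcal B$ be the collection of compact subsets of $A$ which are not $\epsilon$-separated from $E$, and suppose that $A\in\mathcal B$. The intersection of a nonempty chain in $\mathcal B$ belongs to $\mathcal B$. Indeed, otherwise a compact neighborhood of the intersection would be $\epsilon$-separated from $E$ by Lemma \ref{lem:basic}, and by compactness this neighborhood would contain a member of the chain. By Zorn's lemma, $\mathcal B$ has a minimal element $A_0$.

The set $A_0$ is not contained in $\core(A)$, since compact subsets of $\core(A)$ are $\epsilon$-separated from $E$. So $A_0$ fails to be coisotropic at some point $m_0\in A_0$. Lemma \ref{lem:loop} gives an open set $O\ni m_0$ such that $A_0\cap\overline O$ is negligible. By minimality, $A_0\setminus O$ is $\epsilon$-separated from $E$. By Lemma \ref{lem:union}, so is
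\[
(A_0\setminus O)\cup(A_0\cap\overline O)=A_0.
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:general}
Let $A,A'\subset M^{2n+1}$ be compact, and suppose that each lies in a countable union of submanifolds of dimension at most $n$. Then $A$ is $\epsilon$-separated from $A'$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Write $A\subset\bigcup_iN_i$ and $A'\subset\bigcup_{i'}N'_{i'}$. Choose compactly supported contact vector fields $Y_1,\dots,Y_r$ which span $TM$ over the closure of a relatively compact open set $O\supset A$. For $b\in\RR^r$ let $\theta_b$ be the time-one flow of $\sum b_iY_i$. For a small open ball $\Delta\subset\RR^r$ about $0$, the map $b\mapsto\theta_b(m)$ is a submersion $\Delta\to M$ for every $m\in O$. Hence
\[
\{(m,b)\in(N_i\cap O)\times\Delta:\ \theta_b(m)\in N'_{i'}\}
\]
is a manifold of dimension at most $n+r-(n+1)<r$, and its projection to $\Delta$ has measure zero. So $\theta_b(A)\cap A'=\emptyset$ for almost every $b\in\Delta$. The family $\phi_s=\theta_{sb}$, with $k=0$, then separates $A$ from $A'$, and its size tends to $0$ with $b$.
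\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a=a_0$ be given by Proposition \ref{prop:key} for $K_0=K$. The core of $R^{-a}(K)$ is $R^{-a}(\core(K))$. By Lemma \ref{lem:general}, the cores of $K$ and $R^{-a}(K)$ are $(a/6)$-separated. By Proposition \ref{prop:localize}, so are $K$ and $R^{-a}(K)$. Proposition \ref{prop:key} now gives the neighborhood $U$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Generic submanifolds}
Coisotropic points of a submanifold cannot always be removed by a small perturbation. In codimension $2$, for instance, they are cut out by the single equation $X_fg=0$, where $f,g$ are local defining functions. The core, however, is generically empty.

Say that a closed submanifold $N\subset M$ has \emph{finite type} at $m\in N$ if there are functions $f,g$, defined near $m$ and vanishing on $N$, such that $X_f^kg(m)\ne0$ for some $k\ge1$. Such a point does not lie in $\core(N)$. Indeed, after cutting off $f$ and $g$, induction on $k$ shows that all the functions $X_f^kg$ vanish on $\core(N)$.

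\begin{proof}[Proof of Corollary \ref{cor:generic}]
For a compact set $C\subset N$, let $\mathcal E(C)$ be the set of embeddings $\iota:N\to M$ such that $\iota(N)$ has finite type at every point of $\iota(C)$. By Theorem \ref{thm:main} and Remark \ref{rmk:universal}, it suffices to prove that $\mathcal E(N)$ is open and dense.

An embedding close to $\iota$ has the form $\theta\circ\iota$, with $\theta$ a diffeomorphism that is $C^\infty$-close to the identity. Finitely many triples $(f,g,k)$ witness finite type along $\iota(C)$, and we may replace them by $(f\circ\theta^{-1},g\circ\theta^{-1},k)$. So $\mathcal E(C)$ is open.

Call a chart $\kappa=(f,g,x_3,\dots,x_{2n+1})$ on $O\subset M$ \emph{adapted} to $\iota$ if $f$ and $g$ vanish on $\iota(N)\cap O$ and $X_f$ has no zeros. We claim that if $\iota(C)$ lies in an adapted chart, then $\iota$ lies in the closure of $\mathcal E(C)$.

In the space of $2n$-jets of maps $(f,g):O\to\RR^2$, consider the set $\mathcal S$ given by
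\[
X_f\ne0,\qquad f=0,\qquad g=X_fg=\dots=X_f^{2n}g=0.
\]
These conditions involve only $2n$-jets. For a fixed jet of $f$ with $X_f\neq0$, the last $2n+1$ equations are independent linear conditions on the jet of $g$. So $\mathcal S$ is a submanifold of codimension $2n+2>\dim O$. By Thom's jet transversality theorem, there are arbitrarily small perturbations $(f',g')$ of $(f,g)$, supported in a fixed compact subset of $O$, whose jets avoid $\mathcal S$ over a fixed neighborhood of $\iota(C)$. Then $\kappa'=(f',g',x_3,\dots,x_{2n+1})$ is a chart with the same image as $\kappa$, and $X_{f'}$ has no zeros. The map $\theta=(\kappa')^{-1}\circ\kappa$ extends by the identity to a diffeomorphism of $M$ close to the identity. As $f'$ and $g'$ vanish on $\theta(\iota(N))\cap O$, we get $\theta\circ\iota\in\mathcal E(C)$. This proves the claim.

Finally, fix any embedding $\iota_0$. Since the codimension is at least $2$, every point of $\iota_0(N)$ has a conormal covector which does not vanish on $\xi$, and so lies in an adapted chart. Cover $N$ by compact sets $C_1,\dots,C_r$ such that each $\iota_0(C_i)$ lies in an adapted chart. Shrinking these charts slightly and transporting them by diffeomorphisms close to the identity, we see that the same holds for all $\iota$ in an open neighborhood $\mathcal N$ of $\iota_0$. So each $\mathcal E(C_i)\cap\mathcal N$ is open and dense in $\mathcal N$, and hence so is their intersection $\mathcal E(N)\cap\mathcal N$.
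\end{proof}

\subsection{Subanalytic sets}
We use the following standard facts, for which see \cite{DM96}. A compact subanalytic set is a finite disjoint union of connected subanalytic analytic submanifolds. For a nonempty subanalytic set $S$, the sets $\overline S$ and $\overline S\setminus S$ are subanalytic, with $\dim\overline S=\dim S$ and $\dim(\overline S\setminus S)<\dim S$. The tangent spaces of a subanalytic submanifold depend subanalytically on the point. In particular, if $\xi$ is analytic, the points where such a submanifold is coisotropic form a subanalytic set.

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
Suppose that $K$ contains no coisotropic submanifold of dimension at least $n+1$. Among the compact subanalytic sets $Z$ with $\core(K)\subset Z\subset K$, choose one of least dimension $e$, and decompose it into finitely many submanifolds as above.

Assume that $e>n$. In each $e$-dimensional piece, the set of coisotropic points has empty interior, so its dimension is less than $e$. Let $Z'$ be the closure of the union of these sets, of the pieces of dimension less than $e$, and of the frontiers $\overline S\setminus S$ of all pieces $S$. Then $Z'$ is compact and subanalytic, and $\dim Z'<e$. Near a point of $Z\setminus Z'$, the set $Z$ is a submanifold which is not coisotropic at that point. Such a point does not lie in $\core(K)$. Hence $\core(K)\subset Z'$, contradicting the choice of $Z$.

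So $e\le n$, and $K$ has a tight neighborhood by Theorem \ref{thm:main}.
\end{proof}

\subsection{Sets without short Reeb chords}
Proposition \ref{prop:key} has content even for the constant family $\phi=\id$. It then applies to some sets with a large core.

\begin{theorem}
Let $K_0\subset(M,\alpha)$ be compact. There is $a_0>0$ such that every compact set $K\subset K_0$ whose neighborhoods are all overtwisted has Reeb chords of every length $a\in(0,a_0]$. In particular, a compact submanifold, possibly with boundary, which is nowhere tangent to some Reeb field has a tight neighborhood.
\end{theorem}

\begin{proof}
If $K$ has no chord of length $a$, then $K\cap R^{-a}(K)=\emptyset$. So the constant family separates these sets, and $K$ has a tight neighborhood by Proposition \ref{prop:key}. If $R$ is nowhere tangent to a compact submanifold $K$, then $(m,\tau)\mapsto R^\tau(m)$ is an embedding of a neighborhood of $K\times\{0\}$ in $K\times\RR$. So $K$ has no chords of small positive length.
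\end{proof}

For example, let $(W,d\lambda)$ be any compact exact symplectic manifold, with no convexity assumption at the boundary. Enlarging $W$ by a collar and applying the theorem to $W\times\{0\}$, we find that $(W\times(-\epsilon,\epsilon),\ker(dz+\lambda))$ is tight for small $\epsilon>0$.

\end{document}
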